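\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\KR}{{\cal KR}'}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Res}{\mathop{\rm Res}}
\begin{document}

\begin{center}
{\bf\Large All Orders of UV Divergences of the Ladder Diagrams\\[0.3cm] in D=8 Maximally Supersymmetric Gauge Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the counterterms of the ladder diagrams of planar $D=8$ supersymmetric Yang-Mills theory to all orders in $1/\eps$ and in an arbitrary subtraction scheme. Earlier results stop at the sub-subleading order. We show that one linear RG equation governs all orders. For every $k$, the all-loop sum of the $k$-th subleading divergences is a meromorphic function of $z=g^2s^2/\eps$. Its poles lie at those of the leading sum and, with finitely many exceptions, have order exactly $k+1$. We find the subleading sum explicitly. It contains a three-particle term, starting at four loops, which the known recurrence relations omit. A change of scheme is an exact fractional linear transformation of the counterterms. This proves and sums the conjectured dependence on the one-loop subtraction constant, with one coefficient corrected. It also shows that from the sub-subleading order on, a change of scheme is in general not a redefinition of the coupling.
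\end{abstract}

Keywords: Amplitudes, maximal supersymmetry, UV divergences, renormalization group

\section{Introduction}

Maximally supersymmetric Yang-Mills (SYM) theory in eight dimensions is a convenient setting for the study of non-renormalizable interactions. Its planar four-point amplitude, divided by the tree amplitude, is a sum of scalar integrals \cite{BDS}. These are IR finite on shell, and UV divergences appear already at one loop.

Locality of the counterterms ties the higher poles in $\eps$ to the lower ones, whether or not a theory is renormalizable \cite{tHooft,BC}. Bork et al.\ \cite{B15} used this to obtain an equation for the leading divergences of the amplitude, and solved it for the ladder diagrams. Beyond the leading order, all-loop results concern the ladders. Kazakov and Vlasenko \cite{KV} derived recurrence relations for the subleading poles, which were studied further in \cite{B16}. Borlakov, Kazakov, Tolkachev and Vlasenko \cite{BKTV} went to the sub-subleading order and examined the scheme dependence. They proposed that it is absorbed into a redefinition of $g^2s^2$, conjectured the first terms of this redefinition, and met a mismatch in the $t$-dependent terms. For later discussions see \cite{K18,Rev}. Subleading logarithms have recently been summed for scalar effective potentials \cite{IKMT} and for four-dimensional scalar amplitudes \cite{AGMMS}. In \cite{IKMT} the dependence on subtractions beyond one loop is left open.

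In this paper we treat all orders and all schemes at once for the ladder series. The main step is to keep the counterterms off shell and to renormalize the ladder together with its two-particle vertex insertions. The RG equation then becomes linear.

Several ingredients are known. The finiteness argument of Section 2 is 't~Hooft's \cite{tHooft}. Riccati equations for contact couplings, and their linearization, are familiar from singular potentials in quantum mechanics \cite{BB,MS}. All-order expansions for single-scale Dyson-Schwinger equations were obtained in \cite{KK,Balduf}. In our problem infinitely many operators mix, and most of the work lies in controlling this mixing.

\section{The RG equation for all orders of divergences in D=8 N=1 SYM theory}

\subsection{The ${\cal R}$-operation for the ladders}

We use Euclidean momenta in $D=8-2\eps$. Let $P$ be the total momentum flowing along the ladder, and $k,k'$ the momenta on the upper rail at its two ends. Then $s=P^2$ and $t=(k-k')^2$. We put $s=1$ and write $x=g^2s^2$, $z=x/\eps$. The virtualities of the legs are $u=k^2$, $v=(P-k)^2$ and similarly $u',v'$. The third Mandelstam variable is not used. A rung and a pair of rails are
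\begin{equation}
K(k,k')=\frac1{(k-k')^2},\qquad fGh=\mu^{2\eps}\int\frac{d^Dq}{\pi^{D/2}}\,\frac{f(q)h(q)}{q^2(P-q)^2},
\end{equation}
with the usual factor $e^{\gamma_E\eps}$ included in $\mu^{2\eps}$. The $n$-loop ladder is $I_n=K(GK)^n$. We study the sum of its counterterms,
\begin{equation}
\Sigma=\sum_{n\ge1}x^n\,\KR I_n=\sum_{k\ge0}\eps^k\,\Sigma_k(z),
\end{equation}
where ${\cal R}'$ subtracts the subdivergences and ${\cal K}$ takes the pole part. We call $\Sigma_k$ the $k$-th tower. On shell, $\Sigma_0=\Sigma'_A$ and $\Sigma_1=\Sigma'_{sB}+t\Sigma'_{tB}$ in the notation of \cite{BKTV}.

We rely on the BPHZ theorem in dimensional regularization \cite{BM}: at non-exceptional Euclidean momenta, the divergence left after ${\cal R}'$ is a polynomial in the external momenta. This holds also for graphs with polynomial vertices.

A 1PI subgraph of a ladder is a ladder, possibly with some inner rungs removed. Contracting it turns each removed rung into a massless tadpole, so only complete ladders matter. The same is true when the rails end on a vertex carrying a polynomial $f(q)$. Put $\Theta=[1-x(K-\Sigma)G]^{-1}$. The ${\cal R}$-operation then states that
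\begin{equation}\label{TFP}
T=\Theta\,(K-\Sigma),\qquad F=\Theta Z,\qquad \Pi=Z^T xG\,\Theta Z-Y
\end{equation}
are finite. These are the ladders with zero, one and two vertices. The operator $Z$ on polynomials collects the counterterms of subgraphs containing one vertex. The symmetric bilinear form $Y$ collects those containing both. All identities in this section hold as power series in $x$.

We make two simplifications. First, we expand polynomial kernels in spherical harmonics of the momenta transverse to $P$. In the $\ell$-th partial wave a vertex is $(e\cdot k)^\ell f(u,v)$, with $e^2=e\cdot P=0$. Different waves do not mix, and $\KR I_n$ contains only $\ell\le n-1$. On shell the first two harmonics are proportional to $1$ and $t+\frac12$. Second, a vertex divisible by $uv$ cancels both rails and gives a scaleless integral. We therefore drop such terms, so that $f$ is determined by $f(u,0)$ and $f(0,v)$. The on-shell value of $f$ is written $f(0)$.

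We subtract minimally in each wave, so $\Sigma$, $Z-1$ and $Y$ are pure poles. The harmonics with $\ell\ge2$ depend on $\eps$. This prescription therefore differs from the ordinary MS scheme by finite subtractions starting at three loops, which affect only the towers $k\ge3$. They are covered by Section 2.3.

\subsection{The linear equation}

Let $\partial=\eps x\,\partial/\partial x$, which equals $x\,d/dz$ at fixed $\eps$. Define $a$, $\gamma$ and $b$ by
\begin{equation}\label{RG}
\partial\Sigma=ZaZ^T,\qquad \partial Z=Z(\gamma+aY),\qquad \partial Y=b+\gamma^TY+Y\gamma+YaY .
\end{equation}
The operator ${\cal D}=\mu^2\partial/\partial\mu^2-\partial$ annihilates $xG$. Applying it to (\ref{TFP}) gives
\begin{equation}
{\cal D}T=FaF^T,\qquad {\cal D}F=F(a\Pi-\gamma),\qquad {\cal D}\Pi=\Pi a\Pi-\gamma^T\Pi-\Pi\gamma+b .
\end{equation}
The left-hand sides are finite and $F=1+O(x)$. Hence $a$, $\gamma$ and $b$ are finite, order by order in $x$. By (\ref{RG}) they contain no positive powers of $\eps$, so they do not depend on $\eps$. Writing $a=\sum a_nx^n$ and so on, we obtain
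\begin{equation}
(a_n,\gamma_n,b_n)=n\,\Res\nolimits_{\eps=0}\,(\Sigma,Z,Y)\big|_{n\ \rm loops}.
\end{equation}

Now form the block matrix
\begin{equation}
M=\begin{pmatrix}W&-N\\X&\tilde X\end{pmatrix}
=\begin{pmatrix}Z^{-1}&-Z^{-1}\Sigma\\ YZ^{-1}&Z^T-YZ^{-1}\Sigma\end{pmatrix}.
\end{equation}
It acts on pairs consisting of a polynomial and a linear functional on polynomials. When each block is differentiated using (\ref{RG}), the nonlinear terms cancel:
\begin{equation}\label{lin}
\frac{dM}{dz}=\sum_{n\ge1}(\eps z)^{n-1}\HH_n\,M,\qquad
\HH_n=\begin{pmatrix}-\gamma_n&-a_n\\ b_n&\gamma_n^T\end{pmatrix},\qquad M(0)=1 .
\end{equation}
The solution is $M=\sum\eps^kM_k$, where
\begin{equation}\label{Mk}
M_0=e^{z\HH_1},\qquad M_k(z)=\sum_{m=1}^k\int_0^z dy\;y^m e^{(z-y)\HH_1}\HH_{m+1}M_{k-m}(y).
\end{equation}
Since $\Sigma=W^{-1}N$, this expresses the $k$-th tower through simple poles of diagrams with at most $k+1$ loops.

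\subsection{Finite subtractions}

Let $c=O(x)$ be a symmetric polynomial kernel with coefficients regular at $\eps=0$. Define
\begin{equation}\label{mob}
\Sigma(c)=\Sigma+Z\,c\,(1-Yc)^{-1}Z^T=(W-cX)^{-1}(N+c\tilde X).
\end{equation}
If $\Sigma$ is replaced by $\Sigma(c)$, summing a geometric series shows that $T$ becomes $T-Fc(1+\Pi c)^{-1}F^T$, which is finite. So $\Sigma(c)$ is an admissible set of counterterms.

Every admissible set has this form. Indeed, two sets that agree below $n$ loops differ at $n$ loops by a finite polynomial, which fixes the $x^n$ term of $c$. By a scheme we mean such a set in which, as in MS, the $n$-loop term is a polynomial of degree $2(n-1)$ in the momenta. Its one-loop term is written $(1+c_1\eps+\dots)/6\eps$.

A nonlinear form of (\ref{lin}) is also useful. Let $M(z,y)$ be the solution with $M(y,y)=1$. Write the row $(1,-c)M(z,z-\zeta)$ as $Q(\zeta)\,(1,-\sigma(\zeta))$. Differentiation in $\zeta$ gives
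\begin{equation}\label{ric}
\frac{d\sigma}{d\zeta}=\sum_{n\ge1}[\eps(z-\zeta)]^{n-1}\beta_n(\sigma),\qquad
\beta_n(\sigma)=a_n+\gamma_n\sigma+\sigma\gamma_n^T+\sigma b_n\sigma ,
\end{equation}
with $\sigma(0)=c$ and $\sigma(z)=\Sigma(c)$.

\section{Summation of the divergences}

\subsection{The leading case}

A vertex with $f(0)=0$ cancels a rail, so it gives zero in a bubble and in an on-shell triangle. With Feynman parameters one finds
\begin{equation}\label{one}
(\gamma_1f)(0)=\frac{\ell!}{(\ell+4)!}\,f(0),\qquad b_1(f,h)\propto f(0)h(0).
\end{equation}
For $\ell>0$ we have $a_1=0$. In the S-wave ($\ell=0$),
\begin{equation}
a_1=\frac16,\qquad b_1(1,1)=\frac1{60},\qquad \gamma_1 1=\frac{1+u+v}{24}.
\end{equation}

It remains to find $\gamma_1f=-\Res KGf$ for $f=H(u)$ with $H(0)=0$. The triangle then reduces to a bubble with momentum $P-k$. Its residue is $v^2/60$ times the average of the numerator over the two-particle cut, so we may set $u=0$. On the cut $q^2=y(1-v)$, where $y\in[0,1]$ has density $30y^2(1-y)^2$. Therefore
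\begin{equation}\label{gam}
(\gamma_1H)(v)=-\frac{v^2}2\int_0^1dy\,y^2(1-y)^2\,Q_\ell(y,v)\,\frac{H(y(1-v))}{y(1-v)},
\end{equation}
and the same holds with $u\leftrightarrow v$. Here $Q_\ell$ is the average of $(e\cdot q)^\ell/(e\cdot k)^\ell$ at fixed $y$. Since $k_\perp^2=-(1-v)^2/4$, it is a polynomial in $y,v$ divided by $(1-v)^\ell$. In the S-wave $Q_0=1$, and we write (\ref{gam}) as $-(\A H)(v)$, with
\begin{equation}
\A\,v^j=\frac{v^2(1-v)^{j-1}}{(j+2)(j+3)(j+4)} .
\end{equation}

By (\ref{one}), the leading S-wave equation closes on shell. For $S=\Sigma_0|_{\rm on\ shell}$ it reads $S'=\frac16+\frac{S}{12}+\frac{S^2}{60}$. Its solution, found in \cite{B15}, is
\begin{equation}\label{S}
S=\frac rw,\qquad r=\frac{\sin\omega z}{6\omega},\qquad w=\cos\omega z-\frac{\sin\omega z}{24\omega},\qquad \omega=\frac1{8\sqrt{15}} .
\end{equation}
One has $w'=-\frac w{24}-\frac r{60}$, $r'=\frac w6+\frac r{24}$ and $S'=1/(6w^2)$. The zeros of $w$ are
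\begin{equation}
z_j=\frac{\arctan 24\omega+\pi j}{\omega},\qquad j\in\mathbb Z .
\end{equation}
At these points $w'^2=1/360$, and $S$ has residue $-60$. The zero nearest to the origin is $z_0\approx20.42$.

We also need the leading tower off shell. With one end of the ladder on shell, it has the form $S+H(u)+H(v)$. Put $H=\eta/w$. Then (\ref{ric}) gives $\partial_z\eta=rv/24-\A\eta$, so that
\begin{equation}\label{eta}
\eta(z,v)=\frac1{24}\int_0^zdy\;r(y)\,e^{-(z-y)\A}v
=\frac{e^{-z\A}-\cos\omega z+\A\,\omega^{-1}\sin\omega z}{144\,(\A^2+\omega^2)}\;v .
\end{equation}
The expansion starts with $\eta=z^2v/288$.

\subsection{The terms with the highest power of $t$}

The wave $\ell\ge1$ first appears at $\ell+1$ loops, through the monomial $(k\cdot k')^\ell$. Its coefficient can be computed at $P=0$, $k'^2=0$, which is IR safe in $D=8$. The counterterms of shorter ladders have lower degree and do not contribute.

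The term of order $\ell$ in the last rung is $(2q\cdot k')^\ell/(q^2)^{\ell+1}$. The loops are then integrated one at a time, using
\begin{equation}
\int\frac{d^Dq}{\pi^{D/2}}\frac{(q\cdot k')^\ell}{(q^2)^\nu(k-q)^2}
=\frac{(k\cdot k')^\ell}{(k^2)^{\nu-3+\eps}}\,
\frac{\Gamma(3-\eps)\Gamma(4+\ell-\nu-\eps)\Gamma(\nu-3+\eps)}{\Gamma(\nu)\Gamma(7+\ell-\nu-2\eps)}
\end{equation}
with $\nu=\ell+3-m+m\eps$ and $m=0,\dots,\ell$. Only the last factor is singular, with a pole $1/((\ell+1)\eps)$. Multiplying the factors gives $a_{\ell+1}$. The first equation of (\ref{RG}), with $Z=e^{z\gamma_1}+O(\eps)$ and (\ref{one}), then gives for every $k\ge1$
\begin{equation}\label{top}
[t^k]\,\Sigma_k=\frac{(-1)^k\,2^{k+2}\,k!}{(k+3)!\,[k!\,(k+1)!\,(k+2)!]^2}\int_0^zdy\;y^k\exp\frac{2\,k!\,y}{(k+4)!}\, .
\end{equation}
This is scheme independent, because in wave $k$ the kernel $c$ is $O(x^{k+1})$. For $k=1$ it becomes
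\begin{equation}\label{St}
\Sigma_t=-\frac5{36}\left[(z-60)e^{z/60}+60\right]=-\frac{z^2}{864}-\frac{z^3}{77760}-\dots
\end{equation}
This function obeys the equation for $\Sigma'_{tB}$ printed in \cite{KV,BKTV} after the coefficient $1/720$ there is replaced by $1/3600$.

\subsection{The subleading case}

We need $\beta_2$ on shell. The double box has $\KR I_2=\frac1{144\eps^2}-\frac{5+2t}{1728\eps}$ \cite{KV,BKTV}, so
\begin{equation}
a_2=-\frac1{216}-\frac{t+1/2}{432}.
\end{equation}
The other two-loop graphs reduce to the bubble and the on-shell triangle, in which $\rho$ is the index of the rung:
\begin{align}
L(\alpha,\beta)&=\frac{\Gamma(\frac D2-\alpha)\Gamma(\frac D2-\beta)\Gamma(\alpha+\beta-\frac D2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(D-\alpha-\beta)},\\
V(\alpha,\beta,\rho)&=\frac{\Gamma(\frac D2-\alpha-\rho)\Gamma(\frac D2-\beta-\rho)\Gamma(\alpha+\beta+\rho-\frac D2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(D-\alpha-\beta-\rho)} .
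\end{align}
For unit indices, $L=\frac1{60\eps}(1+\frac{46}{15}\eps+\dots)$ and $V=-\frac1{24\eps}(1+\frac{19}6\eps+\dots)$.

Take constant vertices first. The triangle rule of integration by parts \cite{CT}, applied twice to the on-shell vertex graph and once to the two-point graph, gives
\begin{align}
KGKG1&=V^2-\frac{4L(2,1)V(2,1,\eps-1)-2L(2,2)V(\eps,1,1)}{(D-4)^2}\nonumber\\
&=\frac{13}{5760\eps^2}+\frac{5063}{345600\eps}+O(1),\\
1GKG1&=\frac{2L\,[L(2,1)-L(2,\eps-1)]}{D-4}=-\frac1{1440\eps^2}-\frac{47}{10800\eps}+O(1).
\end{align}
The first value agrees with \cite{KV}. The operation ${\cal R}'$ adds $-L/(6\eps)+V/(24\eps)$ to the first graph and $L/(12\eps)$ to the second. The simple poles become $73/115200$ and $-1/10800$. Hence
\begin{equation}
(\gamma_21)(0)=-\frac{73}{57600},\qquad b_2(1,1)=-\frac1{5400}.
\end{equation}

Now take a vertex $H(u)$ with $H(0)=0$. All counterterm graphs vanish by the first remark of Section 3.1. The first loop gives $v^{-\eps}(\A H)(v)/\eps$, up to finite terms and terms divisible by $u$. The latter are scaleless in the second loop. For a term $v^{m-\eps}$ with $m\ge2$, the second loop is finite:
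\begin{align}
V(1,1-m+\eps,1)&\to\frac{(m-1)!}{2(m+4)!}=\frac1{48}\int_0^1dv\,v^{m-1}(1-v)^4,\\
L(1,1-m+\eps)&\to-\frac{(m-1)!}{(m+5)!}=-\frac1{120}\int_0^1dv\,v^{m-1}(1-v)^5 .
\end{align}
So an off-shell vertex does produce a simple pole on shell at two loops. For example, $KGKG\,u=1/(86400\eps)+O(1)$.

Introduce $\langle f,h\rangle=\int_0^1f\,h\,(1-v)^5dv/v$. For $f=S+H(u)+H(v)$ the results combine into
\begin{equation}
(\gamma_2f)(0)=-\frac{73S}{57600}-\frac1{12}\Big\langle\frac1{1-v},\A H\Big\rangle,\qquad
b_2(f,f)=-\frac{S^2}{5400}-\frac{\langle 2S+H,\A H\rangle}{30}.
\end{equation}

At order $\eps$, the on-shell S-wave part of (\ref{ric}) is
\[
\frac{d\sigma_1}{d\zeta}=\Big(\frac1{12}+\frac S{30}\Big)\sigma_1+(z-\zeta)\beta_2(\Sigma_0).
\]
It has the integrating factor $w^2$, which also appears in \cite{KV}. The subleading tower is therefore
\begin{equation}\label{NLL}
\Sigma_1=\frac{E(z)}{w(z)^2}+\Big(t+\frac12\Big)\Sigma_t(z),\qquad E(z)=\int_0^zd\zeta\,(z-\zeta)\,\Phi(\zeta),
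\end{equation}
\begin{equation}\label{Phi}
\Phi=-\frac{w^2}{216}-\frac{73\,wr}{28800}-\frac{r^2}{5400}-\frac1{30}\Big\langle\frac{5w}{1-v}+2r+\eta,\ \A\eta\Big\rangle .
\end{equation}
Expanding, we find
\begin{equation}
\Sigma'_{sB}=-\frac{5z^2}{1728}-\frac{71z^3}{345600}-\frac{2131z^4}{149299200}-\dots
\end{equation}
The three-loop term agrees with \cite{BKTV}.

The recurrence relations of \cite{KV,BKTV} insert only the on-shell values of the subgraph counterterms, so they lack the last term of (\ref{Phi}). Its effect starts with $-z^4/37324800$. The omission can be seen in the numbers of \cite{BKTV}, where a truncated series is defined by discarding the $t$ term. In (\ref{NLL}) this means dropping $\Sigma_t$ and replacing $1/216$ by $5/864$. If we also set $\eta=0$, we obtain $-719/3110400$ at three loops and $-2471/149299200$ at four, exactly as quoted there. With $\eta$ included, $2471$ becomes $2475$.

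The new term is an integral over three-particle phase space. A change of variable in (\ref{gam}) gives
\begin{equation}\label{ker}
\langle f,\A h\rangle=\frac12\int_{u,v>0,\ u+v<1}du\,dv\;uv\,(1-u-v)^2f(u)h(v).
\end{equation}
We use it to establish two properties of $E$.

{\it First, $E(z_0)<0$.} On $[0,1]$ the operator $\A$ preserves positivity and $\A^mv\le v/60^m$. Hence $e^{-y\A}v\ge(2-e^{y/60})v\ge0$ for $0\le y\le24$. Since $z_0<24$, the functions $w$, $r$ and $\eta$ are non-negative for $0\le z\le z_0$. By (\ref{Phi}), $\Phi<0$ there.

{\it Second, $|E|$ grows exponentially as $z\to\pm\infty$.} With respect to the weight $(1-v)^5/v$, the kernel in (\ref{ker}) is symmetric and square integrable. So $\A$ is compact and self-adjoint. The functionals $\langle1,\A\,\cdot\rangle$ and $\langle(1-v)^{-1},\A\,\cdot\rangle$ are bounded by the same formula. Moreover
\[
\langle v^i,\A v^j\rangle=\frac{(i+1)!\,(j+1)!}{(i+j+6)!},
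\]
and this form has negative determinant on the span of $v$ and $\A v=v^2/60$. Thus $v$ has components along eigenvectors with eigenvalues of both signs. Let $\lambda_-<0<\lambda_+$ be the extreme ones. By (\ref{eta}), $\langle\eta,\A\eta\rangle$ is asymptotic to a nonzero multiple of $e^{-2\lambda_\mp z}$ as $z\to\pm\infty$. The other terms of $\Phi$ are $O(e^{-\lambda_\mp z})$, and the claim follows.

\subsection{The general case}

We now prove the following statement.

\medskip
{\it In any scheme, the on-shell tower $\Sigma_k$ is a polynomial in $t$ of degree at most $k$ and a meromorphic function of $z$ in the whole plane. Its poles can lie only at the points $z_j$, and their principal parts do not depend on $t$. Near $z_j$,
\begin{equation}\label{main}
\Sigma_k=-\frac{60\,d_j^{\,k}}{(z-z_j)^{k+1}}+O\big((z-z_j)^{-k}\big),\qquad d_j=-6E(z_j)-c_1z_j .
\end{equation}
All but finitely many $d_j$ are nonzero, and $d_0>0$ in the MS scheme.}
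\medskip

The degree in $t$ follows from (\ref{Mk}) and (\ref{mob}), since $a_n$ and the $x^n$ term of $c$ contain only waves $\ell<n$. For the rest, we bound the operators $\HH_n$ and then invert $W$.

{\it The bound on the diagrams.} Fix $n$ and $\ell$. Below, $C$ denotes constants depending only on them. Consider an $n$-loop ladder with one or two vertices, which are monomials in $u$ or $v$ of total degree $d$. Let $(u,v)$ lie in a fixed rectangle of non-exceptional Euclidean kinematics, and let $|\eps|=\eps_0<1/n$. We claim that the integral is bounded by $C^{d+1}$.

In terms of the Symanzik polynomials ${\cal U}$ and ${\cal F}$, it is the projective integral
\begin{equation}
\Gamma(\nu-nD/2)\int\prod_i\frac{d\alpha_i\,\alpha_i^{\nu_i-1}}{\Gamma(\nu_i)}\;{\cal U}^{\nu-(n+1)D/2}{\cal F}^{nD/2-\nu},\qquad \nu=\sum\nu_i .
\end{equation}
The factors $(e\cdot q)^\ell$ only add a fixed polynomial and fixed integer shifts. A monomial of degree $j\ge1$ gives a rail the index $1-j$, which means applying $(-\partial/\partial\alpha)^{j-1}$ at $\alpha=0$. Both ${\cal U}$ and ${\cal F}$ are linear in $\alpha$. By the binomial theorem, the derivative is $(j-1)!$ times a sum of terms whose coefficients have total modulus at most $C^{d+1}$. The factorials are compensated by $|\Gamma(\nu-nD/2)|\le C^{d+1}/d!$.

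We are left with integrals for the graph in which these rails are contracted. Each integrand is a monomial of degree $O(d)$ times ${\cal U}^{p+(n+1)\eps}{\cal F}^{p'-n\eps}$, with integers $p,p'=O(d)$. If ${\cal U}$ or ${\cal F}$ vanishes identically, the integral is scaleless. Otherwise we use the known factorization in Hepp sectors at generic Euclidean momenta \cite{Speer,Bor}. In the sector variables $y_i\in[0,1]$,
\begin{equation}
{\cal U}=\tilde{\cal U}\prod y_i^{h_i},\qquad {\cal F}=\tilde{\cal F}\prod y_i^{h_i+m_i}.
\end{equation}
Here $h_i$ is the loop number of the proper subgraph scaled by $y_i$, and $m_i\in\{0,1\}$. The polynomials $\tilde{\cal U}$ and $\tilde{\cal F}$ are positive on the closed cube.

The power of $y_i$ is thus an integer of size $O(d)$ plus $\kappa_i\eps$, where $\kappa_i=h_i-nm_i$. The graph has no bridges, so $h_i<n$. Hence $\kappa_i=0$ only if $h_i=m_i=0$, and in that case the power is non-negative. If $\kappa_i\ne0$, the continued integral over $[0,1]$ equals $(e^{2\pi i\kappa_i\eps}-1)^{-1}$ times the integral along a contour from $1$ around $0$ and back. Choose this contour, independently of $d$, so close to $[0,1]$ that $\tilde{\cal U}$ and $\tilde{\cal F}$ do not vanish. On it the integrand is bounded by $C^{d+1}$, which proves the claim.

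The $n$-loop terms of $Z$ and $Y$ are pole parts of products of such integrals, with lower-order counterterms inserted. Pole parts are given by Cauchy integrals over $|\eps|=\eps_0$. Also, a polynomial of degree $O(d)$ bounded by $C^{d+1}$ on a fixed rectangle has coefficients bounded in the same way, with a larger $C$. Induction on $n$ now gives the bound we need. For a monomial $f$ of degree $d$, the polynomial $\gamma_nf$ has degree at most $d+C$ and coefficients at most $C^{d+1}$. For monomials of total degree $d$, $|b_n(f,h)|\le C^{d+1}$.

{\it The matrices $M_k$ are entire.} For $R\ge1$, let $\EE_R$ be the completion of the polynomials in the maximum norm of $f(u,0)$ and $f(0,v)$ on the disc of radius $R$ centred at $1/2$. The map $v\mapsto y(1-v)$ sends this disc into itself. On its boundary $|1-v|\ge1/2$. So (\ref{gam}) and the maximum principle show that $\gamma_1$ is bounded on every $\EE_R$. Since $a_1$ and $b_1$ have rank at most one, $e^{z\HH_1}$ is entire on every space $\EE_R\oplus\EE_{R'}^*$.

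The Taylor coefficients of $f\in\EE_{R'}$ are at most $\|f\|(R'-\frac12)^{-d}$. The bound above therefore shows that $\gamma_n:\EE_{R'}\to\EE_R$ is bounded when $R'$ is large enough, given $R$. Likewise $b_n$ is bounded for large radii, and $a_n$ has finite rank. Formula (\ref{Mk}) contains finitely many factors $\HH_n$, so the radii need to be enlarged only finitely many times. Thus each $M_k$ is an entire operator-valued function. The same holds for the coefficients of $\eps^k$ in $W-cX$ and $N+c\tilde X$, because each order of $c$ is polynomial in $z$.

{\it Inversion.} We have $c=O(\eps)$. The $k$-th tower of (\ref{mob}) is therefore a finite sum of products of entire operators and at most $k+1$ factors $W_0^{-1}$. For $\ell>0$ we have $W_0=e^{-z\gamma_1}$, so these waves are entire.

In the S-wave, (\ref{lin}) and (\ref{one}) give
\begin{equation}\label{W0}
(W_0f)(0)=w\,f(0),\qquad (X_0f)(h)=\frac r{10}\,f(0)h(0),
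\end{equation}
and $W_0f=e^{-z\gamma_1}f$ whenever $f(0)=0$. Consequently
\begin{equation}
W_0^{-1}f=e^{z\gamma_1}\big(f-f(0)\big)+\frac{f(0)}{w}\,\varphi,\qquad \varphi=1-e^{z\gamma_1}(W_01-w).
\end{equation}
Here $\varphi$ is entire in $z$ and equals $1$ on shell. So $W_0^{-1}$ has only simple poles, at the $z_j$, with residues of rank one. This proves meromorphy and bounds the order of the poles by $k+1$.

Let $U$ be the coefficient of $\eps$ in $W-cX$. A pole of order $k+1$ comes only from $(-W_0^{-1}U)^kW_0^{-1}N_0$. On shell its most singular part is $S\,[-(U\varphi)(0)/w]^k$. The leading coefficients thus form a geometric progression in $k$, which is fixed by $k=0$ and $k=1$. By (\ref{mob}) and (\ref{NLL}), the S-wave part of $\Sigma_1$ is $(E+c_1z/6)/w^2$. Together with $w'(z_j)^2=1/360$, this gives (\ref{main}). The statements about $d_j$ follow from the two properties of $E$. This completes the proof.

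In particular, every tower in the MS scheme has radius of convergence exactly $z_0$. For fixed $k$ and $n\to\infty$, the coefficient of $1/\eps^{n-k}$ in $\KR I_n$ behaves as
\begin{equation}
\frac{60}{z_0^{\,n+1}}\,\frac1{k!}\Big(-\frac{n\,d_0}{z_0}\Big)^k .
\end{equation}

\section{The scheme dependence}

\subsection{The all-order formula}

The schemes considered in \cite{BKTV} have finite parts that depend only on $s$:
\begin{equation}\label{c}
c=\frac{c_1x}{6}+\frac{c_2x^2}{144}+\dots
\end{equation}
Such a kernel has rank one and lies in the S-wave. Put ${\cal Z}=(Z1)(0)$ and ${\cal Y}=Y(1,1)$. Then (\ref{mob}) becomes, on shell,
\begin{equation}\label{exact}
\Delta\Sigma=\Sigma(c)-\Sigma=\frac{c\,{\cal Z}^2}{1-c\,{\cal Y}} .
\end{equation}
The derivation of (\ref{mob}) used only the finiteness of (\ref{TFP}), so this formula also holds with ordinary MS as the reference scheme. Two functions, neither depending on $t$, thus describe the dependence of all towers on all the constants $c_n$.

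By (\ref{W0}), ${\cal Z}=1/w$ and ${\cal Y}=S/10$ in the leading order. The highest poles that accompany each power of $c$ therefore sum to
\begin{equation}\label{LLc}
\Delta\Sigma=\frac{6c\,S'}{1-cS/10}=S(z+\delta)-S(z),\qquad \delta=\frac1\omega\arctan\frac{24\,\omega c}{4+c}.
\end{equation}
The second equality holds because the leading part of (\ref{ric}) is autonomous, so that $\delta$ is fixed by $S(\delta)=c$. For $c=c_1x/6$,
\begin{equation}
\delta=c_1x-\frac{(c_1x)^2}{24}+\frac{(c_1x)^3}{720}-\frac{(c_1x)^4}{34560}+\dots
\end{equation}
This proves the form of the $c_1^3$ and $c_1^4$ terms conjectured in \cite{BKTV} and extends it to all powers of $c_1$. At five, six and seven loops, (\ref{LLc}) gives the $c_1^3$ coefficients $1/777600$, $1/4665600$ and $11/447897600$, which are the values found there.

The fourth coefficient of $\delta$ is half of the value $-1/(4!\,6!)$ given in \cite{BKTV}. It can be checked directly. The seven-loop term $c_1^4/\eps^3$ comes from a single graph, a chain of four vertices $c_1/6$ joined by three bubbles. Its coefficient is $6^{-4}\,60^{-3}=1/279936000$, as (\ref{LLc}) requires.

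\subsection{The sub-subleading case}

At order $\eps^2$ we also need the first correction to ${\cal Z}$. Let $\Sigma_S=S+\eps E/w^2+\dots$ be the on-shell S-wave. In the leading order $Z$ preserves the condition $f(0)=0$. So the first equation of (\ref{RG}) gives
\begin{equation}
\frac{d\Sigma_S}{dz}={\cal Z}^2\Big(\frac16-\frac x{216}\Big)+O(\eps^2).
\end{equation}
Substituting this into (\ref{exact}) and using $S''=(\frac1{12}+\frac S{30})S'$, we obtain
\begin{equation}\label{NNLL}
\Delta\Sigma=\Sigma_S(z+\delta)-\Sigma_S(z)+O(\eps^3),\qquad
\delta=c_1x+\Big(\frac{c_2}{24}+\frac{c_1}{36}-\frac{c_1^2}{24}\Big)x^2 .
\end{equation}
This is the complete sub-subleading scheme dependence at all loops, with no truncation. The three-loop simple pole that is linear in the constants is $-73c_1/345600+c_2/1728$. For $c_2=-5c_1/6$, the value generated by rescaling $x$ in the two-loop counterterm, it equals $-719c_1/1036800$, the number quoted in \cite{BKTV}.

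The shift in (\ref{NNLL}) acts on the S-wave only. For $c_1\ne0$ no redefinition of the coupling reproduces it in the whole counterterm. To see this, suppose that $z\to z+\delta$ did so, where $\delta$ is a power series in $x$ and $\eps$ without constant term and with coefficients polynomial in $t$. Then $\delta=\eps\delta_1+\eps^2\delta_2+\dots$, with $\delta_i$ polynomial in $z$. The order $\eps$ gives $\delta_1=c_1z$. Since $\Delta\Sigma$ does not depend on $t$, the order $\eps^2$ requires $c_1z\,d\Sigma_t/dz+S'\,\partial_t\delta_2=0$. By (\ref{St}) this means
\begin{equation}
\partial_t\delta_2=\frac{c_1}{72}\,z^2w^2e^{z/60},
\end{equation}
which is not a polynomial in $z$.

The mismatch noticed in \cite{BKTV} is therefore a real obstruction. At this order it can be removed by one $t$-dependent subtraction. Adding $-c_1x^2(t+\frac12)/432$ to $c$ changes $\Sigma$ by $\eps^2c_1z\,(t+\frac12)\,d\Sigma_t/dz+O(\eps^3)$, which is precisely the missing term.

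\section{Conclusion}

For the ladder diagrams of $D=8$ SYM theory we have obtained the following results.

1) All towers of UV divergences follow from the single linear equation (\ref{lin}).

2) In every scheme, each tower sums to a meromorphic function of $z$. The $k$-th tower has infinitely many poles of order $k+1$, located at poles of the leading tower, with leading coefficients given by (\ref{main}). No tower has a limit as $z\to\infty$.

3) The subleading tower is given explicitly by (\ref{NLL}) and (\ref{Phi}). It receives a contribution from off-shell counterterms, which changes the earlier result from four loops on. The highest power of $t$ in every tower is the elementary function (\ref{top}).

4) An arbitrary change of scheme is the fractional linear transformation (\ref{mob}). For the subtractions (\ref{c}) it reduces to a shift of $z$ in the S-wave through the sub-subleading order. For $c_1\neq0$ it is not a redefinition of the coupling in the whole counterterm.

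We have not treated non-ladder diagrams, or the convergence of the sum over $k$. To evaluate the towers with $k\ge2$ beyond (\ref{top}) and (\ref{main}), one needs residues with up to $k+1$ loops, which we have not computed.

\begin{thebibliography}{99}
\bibitem{BDS} Z. Bern, L. J. Dixon, V. A. Smirnov, Phys. Rev. D 72 (2005) 085001.
\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B 61 (1973) 455.
\bibitem{BC} M. B\"uchler, G. Colangelo, arXiv:hep-ph/0309049.
\bibitem{B15} L. V. Bork, D. I. Kazakov, M. V. Kompaniets, D. M. Tolkachev, D. E. Vlasenko, JHEP 11 (2015) 059, arXiv:1508.05570.
\bibitem{KV} D. I. Kazakov, D. E. Vlasenko, Phys. Rev. D 95 (2017) 045006. Comparisons refer to the text in arXiv:1603.05501.
\bibitem{B16} A. T. Borlakov, D. I. Kazakov, D. M. Tolkachev, D. E. Vlasenko, JHEP 12 (2016) 154, arXiv:1610.05549.
\bibitem{BKTV} D. I. Kazakov, A. T. Borlakov, D. M. Tolkachev, D. E. Vlasenko, {\it The Structure of UV Divergences in Maximally Supersymmetric Gauge Theories}. Comparisons refer to the text in arXiv:1712.04348.
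\bibitem{K18} D. I. Kazakov, arXiv:1804.08387 and arXiv:2007.00948.
\bibitem{Rev} D. I. Kazakov et al., {\it High Energy Behaviour in Maximally Supersymmetric Gauge Theories in Various Dimensions}, arXiv:1812.11084.
\bibitem{IKMT} R. M. Iakhibbaev, D. I. Kazakov, A. I. Mukhaeva, D. M. Tolkachev, arXiv:2602.11878.
\bibitem{AGMMS} N. W. Ariston, M. Giroux, N. McLoughlin, S. Mizera, J. Staunton, arXiv:2612.27340.
\bibitem{BB} T. Barford, M. C. Birse, arXiv:hep-ph/0206146 and arXiv:nucl-th/0406008.
\bibitem{MS} S. Moroz, R. Schmidt, arXiv:0909.3477.
\bibitem{KK} O. Kr\"uger, D. Kreimer, arXiv:1412.1657.
\bibitem{Balduf} P.-H. Balduf, arXiv:2109.13684 and arXiv:2503.02079.
\bibitem{BM} P. Breitenlohner, D. Maison, Commun. Math. Phys. 52 (1977) 11, 39 and 55.
\bibitem{CT} K. G. Chetyrkin, F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.
\bibitem{Speer} E. R. Speer, Ann. Inst. H. Poincar\'e A 23 (1975) 1.
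\bibitem{Bor} M. Borinsky, arXiv:2008.12310, Theorem 32.
\end{thebibliography}

\end{document}
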